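\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}
\def\Lip{\mathrm{Lip}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title[Multiple orbits and the mixing threshold]{Shortest distance between multiple orbits: the mixing threshold, distinct systems and random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that superpolynomial decay of correlations for Lipschitz observables is enough for the generalized fractal dimensions to give the exact lower and upper exponents of the shortest distance between $k$ orbits. The space is any separable metric space and nothing else is asked of the invariant measure. No polynomial rate of decay is enough. We also find the exponents for orbits of different systems and different lengths, and the quenched exponent for $k$ orbits of a random dynamical system. The results are applied to longest common substrings and to intermittent maps.
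\end{abstract}

\section{Introduction}

The generalized fractal dimensions of a probability measure $\mu$ describe how likely several independent samples of $\mu$ are to fall close together (see e.g. \cite{Pesin}). For an integer $k\geq2$, and when the limit exists,
\[
D_k(\mu)=\lim_{r\to0}\frac{\log I_k(\mu,r)}{(k-1)\log r},\qquad\text{where}\quad I_k(\mu,r)=\int_X\mu(B(x,r))^{k-1}\,d\mu(x).
\]
For a dynamical system $(X,T,\mu)$, the corresponding question concerns the shortest distance between $k$ orbits,
\[
m_n(x_1,\dots,x_k)=\min_{0\leq i_1,\dots,i_k<n}d(T^{i_1}x_1,\dots,T^{i_k}x_k),
\]
where $d(z_1,\dots,z_k)=\max_{i,j}d(z_i,z_j)$. Extending the case $k=2$ treated in \cite{BLR}, Barros and Rousseau \cite{BR} proved that almost surely
\begin{equation}\label{law}
\lim_{n\to\infty}\frac{\log m_n}{-\log n}=\frac{k}{(k-1)D_k(\mu)}.
\end{equation}
They assume exponential decay of correlations, a doubling property of the space, a regularity condition on balls or annuli, and that $D_k(\mu)$ exists and is positive.

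For two orbits these hypotheses have since been relaxed. Gou\"ezel, Rousseau and Stadlbauer \cite{GRS} obtained \eqref{law} without the regularity condition, for Lipschitz maps with stretched exponential mixing on compact spaces of bounded local complexity. Rousseau and Todd \cite{RT} transferred \eqref{law} from an induced map to the original one, and gave slowly mixing skew products for which it fails. Under stronger mixing assumptions than ours there are also finer results, which we do not recover: criteria at logarithmic scales for two orbits \cite{KKPT,Sh}, and limit distributions \cite{ACFP}.

In this paper we locate the rate of mixing that \eqref{law} requires. If correlations of Lipschitz observables decay faster than every power, then for every $k\geq2$, with no other assumption, almost surely
\begin{equation}\label{main}
\varliminf_{n\to\infty}\frac{\log m_n}{-\log n}=\frac{k}{(k-1)\overline D_k(\mu)}
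\qquad\text{and}\qquad
\varlimsup_{n\to\infty}\frac{\log m_n}{-\log n}=\frac{k}{(k-1)\underline D_k(\mu)}.
\end{equation}
Conversely, for every $\beta$ there is an interval map with decay $O(n^{-\beta})$ for which \eqref{law} fails. To our knowledge both statements are new already for $k=2$. The counterexample comes from an exact computation for intermittent maps, which also settles a case left open in \cite[Section 3.2]{RT}.

The proofs in \cite{BLR,BR,GRS} estimate the variance of the number of close tuples. We avoid this variance. We fix a family of small cells of comparable mass and let the orbits act one after the other, each keeping only the cells that it visits. The dynamics then enters through a hitting estimate for a single orbit, of the kind used by Galatolo \cite{Ga}. As in \cite{GRS}, Lipschitz bump functions remove the need to control annuli. Sorting cells by mass is a geometric counterpart of the large deviation argument of Arratia and Waterman \cite{AW}.

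This argument needs neither stationarity nor a common law for the orbits, and it gives two further theorems. The first determines the exponents for $k$ different systems run for different times. For i.i.d. letters this problem goes back to \cite{AW,DKZ}, where a phase transition was found. For two different dynamical systems, sufficient conditions for closeness are given in \cite{KKPT}, and the distance at equal times is studied in \cite{BC}. The second theorem determines the quenched exponent for $k$ random orbits. This problem was posed in \cite[Remark 3.4]{BR} and solved for $k=2$ in \cite{GRS}.

The main theorem and its optimality are stated in Section~\ref{sec-main}, and the two further theorems in Section~\ref{sec-distinct}. Section~\ref{sec-lcs} draws the consequences for longest common substrings, and Section~\ref{sec-lsv} treats intermittent maps. The remaining proofs are in Section~\ref{sec-proof}.

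\section{Shortest distance between $k$ orbits}\label{sec-main}

Let $(X,d)$ be a separable metric space and let $T:X\to X$ be a Borel map preserving a probability measure $\mu$. Balls are open, and $B(F,r)=\bigcup_{y\in F}B(y,r)$. We use the notation $I_k(\Lambda,r)$ for any finite Borel measure $\Lambda$. The dimensions $\underline D_k(\mu),\overline D_k(\mu)\in[0,\infty]$ are defined like $D_k(\mu)$, with lower and upper limits. We agree that $1/0=\infty$, $1/\infty=0$ and $\log0=-\infty$, and we set $\|f\|_{\Lip}=\sup|f|+\Lip(f)$.

A non-increasing sequence $\theta_n\geq0$ is \emph{rapidly decreasing} if $n^q\theta_n\to0$ for every $q$. We call the system \emph{rapidly mixing} if some normed space $\mathcal C$ of square integrable functions has the following two properties.

\smallskip
(M1) There is a rapidly decreasing sequence $\theta$ such that, for all $\psi,\phi\in\mathcal C$ and $n\geq1$,
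\[
\left|\int\psi\cdot\phi\circ T^n\,d\mu-\int\psi\,d\mu\int\phi\,d\mu\right|\leq\|\psi\|_{\mathcal C}\|\phi\|_{\mathcal C}\,\theta_n .
\]

(M2) There are $L\geq2$, $\xi\geq0$ and $r_0>0$ such that, for every nonempty finite $F\subset X$ and $0<r<r_0$, some $f\in\mathcal C$ satisfies
\[
\one_{B(F,r)}\leq f\leq L\one_{B(F,Lr)}\quad\mu\text{-a.e.}\qquad\text{and}\qquad\|f\|_{\mathcal C}\leq L(\#F/r)^\xi .
\]

Condition (M2) only serves to treat several function spaces at once. Following \cite{BR}, we call $X$ \emph{tight} if there is $N_0$ such that, for all small $r$, each ball of radius $2r$ is covered by $N_0$ balls of radius $r$.

\begin{lemma}\label{lem-M2}
Condition (M2) holds in each of the following cases.
\begin{enumerate}
\item[(i)] $\mathcal C$ is the space of bounded Lipschitz functions, or of bounded H\"older functions of a given exponent.
\item[(ii)] $X$ is tight, and there are $C,\xi,r_0$ such that, for $\mu^{k-1}$-almost every $(x_2,\dots,x_k)$ and all $r<r_0$, the indicator of $\bigcap_jB(x_j,r)$ lies in $\mathcal C$ and has norm at most $Cr^{-\xi}$.
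\end{enumerate}
\end{lemma}

\begin{theorem}\label{th-main}
If $(X,T,\mu)$ is rapidly mixing, then both identities in \eqref{main} hold for $\mu^k$-almost every $(x_1,\dots,x_k)$. In particular, $\log m_n/\log n$ has an almost sure limit if and only if $D_k(\mu)$ exists.
\end{theorem}

The condition on balls in Lemma~\ref{lem-M2}(ii) is the case $p=1$ of hypothesis (H2) in \cite{BR}. Hence Theorem~\ref{th-main} contains the main theorem of that paper \cite[Theorem 2.4]{BR}. By Lemma~\ref{lem-M2}(i), it also contains the H\"older version \cite[Theorem 2.7]{BR} and the deterministic theorem of \cite{GRS}.

\begin{remark}
The proof applies to any stationary sequence with superpolynomial decay of correlations for Lipschitz observables. So \eqref{main} also holds for the observed orbits and the annealed random orbits of \cite[Section 3]{BR}, without tightness and without the annulus condition.
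\end{remark}

With polynomial decay, \eqref{law} remains approximately true but need not be exact.

\begin{theorem}\label{th-poly}
Let $\beta>1$, and consider the inequality in (M1) for Lipschitz observables with $\theta_n=Cn^{-\beta}$.
\begin{enumerate}
\item[(i)] Every system with this decay satisfies, almost surely,
\[
\varliminf_{n\to\infty}\frac{\log m_n}{-\log n}\geq\frac{k\beta}{2k+(\beta+1)(k-1)\overline D_k(\mu)} .
\]
\item[(ii)] There is a map of $[0,1]$ with this decay for an absolutely continuous invariant probability $\mu$ such that, for every $k\geq2$, the dimension $D_k(\mu)$ exists and is positive, and almost surely
\[
\lim_{n\to\infty}\frac{\log m_n}{-\log n}<\frac{k}{(k-1)D_k(\mu)} .
\]
\end{enumerate}
\end{theorem}

Thus, among rates for which $\log\theta_n/\log n$ has a limit, the superpolynomial ones are exactly those that force \eqref{law}. We do not claim that the bound in (i) is sharp for fixed $\beta$.

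\section{Distinct systems and random dynamical systems}\label{sec-distinct}

\subsection{Orbits of distinct systems}
Let $(X,T_l,\mu_l)$, $1\leq l\leq k$, be measure preserving systems and let $a=(a_1,\dots,a_k)$ have positive entries. Set
\[
m_n^a(x_1,\dots,x_k)=\min\left\{d(T_1^{i_1}x_1,\dots,T_k^{i_k}x_k):0\leq i_l<\lceil n^{a_l}\rceil\text{ for all }l\right\}.
\]
We call $r$ \emph{dyadic} if $r=2^{-j}$ with $j\geq1$. For each such $r$ fix a maximal set $Y_r\subset X$ of points at mutual distances at least $r$. The balls $B(y,r)$, $y\in Y_r$, cover $X$. Define
\[
\Phi(r,t)=\sum_{y\in Y_r}\prod_{l=1}^k\min\left\{1,\,r^{-ta_l}\mu_l(B(y,2r))\right\},
\qquad
\Delta(r)=\inf\{t\geq0:\Phi(r,t)\geq1\},
\]
with $\inf\emptyset=\infty$. Let $\underline\Delta$ and $\overline\Delta$ be the lower and upper limits of $\Delta(r)$ along dyadic $r\to0$.

\begin{theorem}\label{th-distinct}
If $X$ is tight and the $k$ systems are rapidly mixing, then $\mu_1\otimes\dots\otimes\mu_k$-almost surely
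\[
\varliminf_{n\to\infty}\frac{\log m^a_n}{-\log n}=\frac1{\overline\Delta}
\qquad\text{and}\qquad
\varlimsup_{n\to\infty}\frac{\log m^a_n}{-\log n}=\frac1{\underline\Delta}.
\]
\end{theorem}

The exponent can be computed from the mixed generalized dimensions of the measures (see \cite{Olsen} for this notion). For $q\in\mathbb R^k$ let
\[
\Sigma_r(q)=\sum_y\prod_{l=1}^k\mu_l(B(y,2r))^{q_l},
\]
where $y$ ranges over the points of $Y_r$ for which all $k$ masses are positive.

\begin{corollary}\label{cor-var}
In the setting of Theorem~\ref{th-distinct}, suppose that the limit $\tau(q)$ of $\log\Sigma_r(q)/\log r$ along dyadic $r\to0$ exists, and is finite and differentiable, on a neighbourhood of $[0,1]^k$. Then almost surely
\[
\lim_{n\to\infty}\frac{\log m^a_n}{-\log n}=\frac1\Delta,\qquad\text{where}\quad\Delta=\sup_{q\in[0,1]^k\setminus\{0\}}\frac{\tau(q)}{a\cdot q}.
\]
\end{corollary}

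Counting close tuples on average corresponds to $q=(1,\dots,1)$. Example~\ref{ex-gibbs} shows that this choice can give the wrong answer.

\subsection{Quenched shortest distance between multiple random orbits}
Let $\vartheta$ preserve a Borel probability $\P$ on a metric space $\Omega$. Let $T_\omega:X\to X$ be a measurable family of maps and $\mu_\omega$ a measurable family of probabilities with $(T_\omega)_*\mu_\omega=\mu_{\vartheta\omega}$ almost surely. Write $T^n_\omega=T_{\vartheta^{n-1}\omega}\circ\dots\circ T_\omega$ and $\nu=\int\mu_\omega\,d\P$. In the quenched problem all the orbits see the same environment:
\[
m_n^\omega(x_1,\dots,x_k)=\min_{0\leq i_1,\dots,i_k<n}d(T_\omega^{i_1}x_1,\dots,T_\omega^{i_k}x_k).
\]
We make three assumptions, in which $\theta$ is rapidly decreasing and all test functions are bounded and Lipschitz.

\smallskip
(Q1) There is $\Gamma\in L^b(\P)$, for some $b>0$, such that for almost every $\omega$ and all $\psi,\phi$ and $n\geq1$,
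\[
\left|\mu_\omega(\psi\cdot\phi\circ T^n_\omega)-\mu_\omega(\psi)\,\mu_{\vartheta^n\omega}(\phi)\right|\leq\Gamma(\omega)\|\psi\|_{\Lip}\|\phi\|_{\Lip}\,\theta_n .
\]

(Q2) For all $\omega,\omega'$ and $\psi$, we have $|\mu_\omega(\psi)-\mu_{\omega'}(\psi)|\leq C\|\psi\|_{\Lip}\,d(\omega,\omega')$.

(Q3) If $2\leq p\leq k$ and the times $i_1,\dots,i_p\geq0$ differ pairwise by at least $g\geq1$, then
\[
\left|\int\prod_{l=1}^p\phi_l\circ\vartheta^{i_l}\,d\P-\prod_{l=1}^p\int\phi_l\,d\P\right|\leq\theta_g\prod_{l=1}^p\|\phi_l\|_{\Lip}.
\]

Put
\[
I_k^{\rm qu}(r)=\int I_k(\mu_\omega,r)\,d\P(\omega)\qquad\text{and}\qquad J(r)=\max\left\{I_k(\nu,r)^{1/k},\,I_k^{\rm qu}(r)\right\}.
\]
Let $D_k^{\rm qu}$ be the limit of $\log I_k^{\rm qu}(r)/((k-1)\log r)$ when it exists. Let $\underline\Delta^{\rm qu}$ and $\overline\Delta^{\rm qu}$ be the lower and upper limits of $\log J(r)/\log r$ as $r\to0$.

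\begin{theorem}\label{th-quenched}
Let $X$ be compact and tight, and assume (Q1)--(Q3). For $\P$-almost every $\omega$ and $\mu_\omega^k$-almost every $(x_1,\dots,x_k)$, the lower and upper limits of $\log m_n^\omega/(-\log n)$ are $1/\overline\Delta^{\rm qu}$ and $1/\underline\Delta^{\rm qu}$. In particular, if $D_k(\nu)$ and $D_k^{\rm qu}$ exist, then
\[
\lim_{n\to\infty}\frac{\log m_n^\omega}{-\log n}=\max\left\{\frac{k}{(k-1)D_k(\nu)},\ \frac1{(k-1)D_k^{\rm qu}}\right\}.
\]
\end{theorem}

The first term comes from $k$ distant times and the second from $k$ equal times. The intermediate patterns, in which only some of the times coincide, never dominate.

For $k=2$ the formula is that of \cite[Theorem 1.1]{GRS}, and our hypotheses are weaker. That theorem assumes a Lipschitz skew product, stretched exponential $4$-mixing of the base, and stretched exponential mixing of the fibres uniformly in $\omega$. Its hypothesis of bounded local complexity implies tightness.

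\section{Longest common substring between $k$ random sequences}\label{sec-lcs}

Let $\mathcal A$ be a finite or countable alphabet. Equip $\mathcal A^\N$ with the shift $\sigma$ and the metric $d(x,y)=e^{-\min\{i:x_i\neq y_i\}}$. Let $M_n$ be the length of the longest word that occurs within the first $n$ letters of each of $k$ sequences. Then
\[
M_n\leq-\log m_n\qquad\text{and}\qquad M_{2n}\geq\min\{n,-\log m_n\},
\]
so $M_n/\log n$ and $\log m_n/(-\log n)$ have the same lower and upper limits. The same holds when the sequences have lengths $\lceil n^{a_l}\rceil$. Balls are cylinders, so the dimensions $\underline D_k,\overline D_k$ are the generalized R\'enyi entropies $\underline H_k,\overline H_k$. These are the lower and upper limits of $-\frac1{(k-1)m}\log\sum\mu(C_m)^k$, the sum running over the cylinders of length $m$.

Recall that $\alpha(g)$ is the supremum of $|\mu(A\cap\sigma^{-m-g}A')-\mu(A)\mu(A')|$ over all $m$, all unions $A$ of $m$-cylinders and all Borel sets $A'$. The next statement improves \cite[Theorem 4.1]{BR} in the $\alpha$-mixing case, where an exponential rate is required.

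\begin{corollary}
If $\mu$ is shift invariant and $\alpha$ is rapidly decreasing, then $\mu^k$-almost surely
\[
\varliminf_{n\to\infty}\frac{M_n}{\log n}=\frac{k}{(k-1)\overline H_k}\qquad\text{and}\qquad\varlimsup_{n\to\infty}\frac{M_n}{\log n}=\frac{k}{(k-1)\underline H_k}.
\]
\end{corollary}

\begin{proof}
A Lipschitz function $\psi$ is uniformly within $e^{-m}\|\psi\|_\Lip$ of a function of the first $m$ letters. Taking $m=\lfloor n/2\rfloor$ gives (M1) with $\theta_n=C(\alpha(\lceil n/2\rceil)+e^{-n/2})$. Now apply Theorem~\ref{th-main}.
\end{proof}

\begin{example}[Distinct Gibbs states]\label{ex-gibbs}
Let $\mu_1,\dots,\mu_k$ be the Gibbs states of H\"older potentials $\varphi_l$ with pressure $P(\varphi_l)=0$ on a mixing subshift of finite type. They mix exponentially, and the Gibbs property gives $\tau(q)=-P(\sum_lq_l\varphi_l)$, which is analytic \cite{Ruelle}. For sequences of lengths $\lceil n^{a_l}\rceil$, Corollary~\ref{cor-var} gives almost surely
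\[
\lim_{n\to\infty}\frac{M_n}{\log n}=\left(\sup_{q\in[0,1]^k\setminus\{0\}}\frac{-P(q_1\varphi_1+\dots+q_k\varphi_k)}{a\cdot q}\right)^{-1}.
\]
For instance, take $a=(1,1)$, a fair coin and a coin of bias $p$. Then $\tau(q)=q_1\log2-\log(p^{q_2}+(1-p)^{q_2})$. If the second coin has entropy less than $\frac12\log2$, the ratio $\tau(q)/(q_1+q_2)$ increases when $q_2$ decreases from $1$, so the supremum is not attained at $(1,1)$. This is the transition of \cite{AW}.
\end{example}

\begin{example}[Letters in a random environment]
Let $\mathcal A$ be finite and let $(\omega_i)$ be i.i.d. with finitely many values. Given $\omega$, draw the $i$-th letter of each sequence independently with law $p_{\omega_i}$. Conditions (Q1)--(Q3) follow by approximating with functions of finitely many coordinates. Theorem~\ref{th-quenched} gives
\[
\lim_{n\to\infty}\frac{M_n}{\log n}=\max\left\{\frac{k}{-\log\sum_{z\in\mathcal A}(\E\,p_{\omega_0}(z))^k},\ \frac{1}{-\log\sum_{z\in\mathcal A}\E\,(p_{\omega_0}(z)^k)}\right\}.
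\]
The case $k=2$ is the example of \cite[Section 2.1]{GRS}.
\end{example}

\section{Intermittent maps}\label{sec-lsv}

For $0<\alpha<1$, consider the Liverani--Saussol--Vaienti map
\[
Tx=x(1+2^\alpha x^\alpha)\quad\text{on }[0,1/2],\qquad Tx=2x-1\quad\text{on }\hat X=(1/2,1].
\]
We use the following known facts \cite{LSV,Young,Hu}.
\begin{itemize}
\item $T$ has an ergodic invariant probability $\mu$ whose density lies between $C^{-1}x^{-\alpha}$ and $Cx^{-\alpha}$.
\item Correlations of Lipschitz observables are $O(n^{1-1/\alpha})$. By the uniform boundedness principle, the constant can be taken proportional to the product of the Lipschitz norms.
\item The first return map $\hat T$ to $\hat X$ preserves $\hat\mu=\mu(\,\cdot\,|\hat X)$ and has exponential decay of correlations for Lipschitz observables.
\end{itemize}

\begin{theorem}\label{th-lsv}
Let $c\geq1$, and compute $m_n$ with the metric $d_c(x,x')=|x^c-x'^c|$. Then $\mu^k$-almost surely
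\[
\lim_{n\to\infty}\frac{\log m_n}{-\log n}=\max\left\{\frac k{k-1},\ c+\alpha\right\}.
\]
\end{theorem}

For the usual metric and $k=2$, the limit is $2$ for every $\alpha$. This was proved in \cite[Section 3.2]{RT} for $\alpha<1/2$, while for $\alpha>1/2$ the bounds obtained there do not match. For $k\geq3$ there is a transition at $\alpha=1/(k-1)$.

\begin{proof}
\emph{Lower bound.} We induce, as in \cite{RT}. By the ergodic theorem and Kac's lemma, almost every orbit completes $n$ returns to $\hat X$ in time $O(n)$. We have $D_k(\hat\mu)=1$ and $d_c\leq c\,d_1$. So Theorem~\ref{th-main}, applied to $\hat T$, shows that the lower limit is at least $k/(k-1)$.

Next let $0<\eps<1$, let $u$ be dyadic and put $n=\lceil u^{-1-\eps}\rceil$. Apply the hitting estimate \eqref{hit} below to $\hat T$, with $F=\{1/2+u/4\}$, $r=u/8$ and $L=2$. By the Borel--Cantelli lemma, almost surely and for all small $u$, each of the $k$ induced orbits visits $(1/2,1/2+u/2)$ within $n$ steps. The $T$-orbit then lands in $(0,u)$, and it passes through $(u,Tu]$ before returning to $\hat X$. This interval has $d_c$-diameter at most $Cu^{c+\alpha}$. Since $m_n$ is monotone, the lower limit is at least $(c+\alpha)/(1+\eps)$. Let $\eps\to0$.

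\emph{Upper bound.} Fix $s>\max\{k/(k-1),c+\alpha\}$. For $n=2^j$ put $r=n^{-s}$ and $u=n^{-1-\eta}$, where $\eta>0$ is so small that $(1+\eta)\alpha\leq1$ and $(1+\eta)c<s$. For every Borel set $E$ we have $\mu(\hat X\cap T^{-1}E)\leq C\,Leb(E)$. An orbit can enter $[0,u]$ only from $\hat X$. So it visits $[0,u]$ before time $n$ with probability at most $\mu([0,u])+Cnu$, which is summable in $j$.

Suppose that no orbit does so and that $m_n<r$. Among the times $(i_1,\dots,i_k)$ giving a distance less than $r$, choose those with the smallest sum. In the coordinate $y=x^c$ the left branch is $y(1+2^\alpha y^{\alpha/c})^c$, whose derivative is at least $1$. Hence, by minimality, for some $l$ either $i_l=0$ or $T^{i_l-1}x_l\in\hat X$. For $E\subset(u,1]$, the expected number of times $i_l<n$ of this kind with $T^{i_l}x_l\in E$ is at most
\[
\mu(E)+Cn\,Leb(E)\leq Cn\,Leb(E).
\]
For $x>u$ and large $n$ we have $r<x^c/2$, so the $d_c$-ball of radius $r$ about $x$ has measure at most $Crx^{1-c-\alpha}$. By independence of the orbits, the event under consideration has probability at most
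\[
Cn^kr^{k-1}\int_u^1x^{-(k-1)(c+\alpha-1)}dx\leq C(\log n)\,n^{k-(k-1)s}\max\left\{1,u^{1-(k-1)(c+\alpha-1)}\right\}.
\]
For $\eta=0$ the exponent of $n$ on the right is $(k-1)(\max\{k/(k-1),c+\alpha\}-s)<0$. So the bound is summable in $j$ when $\eta$ is small. The Borel--Cantelli lemma and monotonicity show that the upper limit is at most $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-poly}(ii)]
Choose $\alpha$ with $1/\alpha-1\geq\beta$ and conjugate $T$ by $y=x^2$. Functions that are Lipschitz in $y$ are Lipschitz in $x$, with at most twice the norm, so the new map has the required decay. Its invariant measure $\tilde\mu$ has density comparable to $y^{-\gamma}$, where $\gamma=(1+\alpha)/2$. Note that $k\gamma>1$. Since $\tilde\mu(B(y,r))\leq Cr\max\{y,r\}^{-\gamma}$, integration gives $I_k(\tilde\mu,r)\leq Cr^{k(1-\gamma)}$. Also $I_k(\tilde\mu,r)\geq\tilde\mu([0,r))^k\geq C^{-1}r^{k(1-\gamma)}$. Therefore
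\[
\frac k{(k-1)D_k(\tilde\mu)}=\frac2{1-\alpha}.
\]
By Theorem~\ref{th-lsv} with $c=2$, the almost sure exponent is $2+\alpha$, which is smaller.
\end{proof}

\section{Proofs of the main results}\label{sec-proof}

The letter $C$ denotes constants that may change from line to line and do not depend on $r$, $n$ or $F$. If $X$ is tight, four applications of the definition give a constant $N$ such that, for small $r$,
\begin{equation}\label{packing}
\text{a ball of radius $8r$ contains at most $N$ points at mutual distances at least $r$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-M2}]
In case (i), take $L=2$ and
\begin{equation}\label{bump}
f(x)=\min\{1,\max\{0,2-d(x,F)/r\}\}.
\end{equation}
For $r<1$ its Lipschitz and H\"older norms are at most $2/r$.

In case (ii), let $F'$ be a maximal subset of $F$ with mutual distances at least $r$, so that $B(F,r)\subset B(F',2r)$. For each $y\in F'$ with $\mu(B(y,2r))>0$, choose $(x_2,\dots,x_k)\in B(y,2r)^{k-1}$ outside the exceptional null set. The indicator $f_y$ of $\bigcap_jB(x_j,4r)$ satisfies $\one_{B(y,2r)}\leq f_y\leq\one_{B(y,6r)}$. Then $f=\sum_yf_y$ has norm at most $C\#F\,r^{-\xi}$. It is at least $1$ almost everywhere on $B(F,r)$, vanishes outside $B(F,6r)$, and is at most $N$ by \eqref{packing}.
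\end{proof}

The next lemma converts estimates at a single scale into exponents.

\begin{lemma}\label{lem-scales}
Let $(m_n)$ be a non-increasing random sequence in $[0,\infty)$. Let $\delta(r)\in(-\infty,\infty]$ be deterministic, defined for dyadic $r$, with lower and upper limits $0\leq\underline\delta\leq\overline\delta$ as $r\to0$. Suppose that for all $t>0$ and $0<\eps<1$ the following hold almost surely, for all small dyadic $r$ and $n=\lceil r^{-t}\rceil$:
\begin{enumerate}
\item[(a)] if $\delta(r)\geq t+\eps$, then $m_n\geq r$;
\item[(b)] if $\delta(r)\leq t-\eps$, then $m_n\leq Cr$.
\end{enumerate}
Then the lower and upper limits of $\log m_n/(-\log n)$ are almost surely $1/\overline\delta$ and $1/\underline\delta$.
\end{lemma}

\begin{proof}
Both limits are nonnegative because $m_n\leq m_1$. By monotonicity they can be computed along $n=\lceil2^{jt}\rceil$, for any $t>0$. Take $t$ and $\eps$ rational, with $\eps$ small. If $t<\overline\delta$, then (a) applies to infinitely many $r$, so the lower limit is at most $1/t$. If $t>\overline\delta$, then (b) applies to all small $r$, so the lower limit is at least $1/t$. Likewise, the upper limit is at most $1/t$ if $t<\underline\delta$, and at least $1/t$ if $t>\underline\delta$.
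\end{proof}

\subsection{One orbit}

\begin{lemma}\label{lem-cheb}
Let $K,L,\eps>0$, let $\theta$ be rapidly decreasing and let $0<r<1$. Let $U_0,\dots,U_{n-1}$ be random variables in $[0,L]$ with $n\leq r^{-K}$ and $\cov(U_i,U_j)\leq r^{-K}\theta_{j-i}$ for $i<j$. If $S=\sum_iU_i$ has $\E S\geq r^{-\eps}$, then $\P(S\leq\E S/2)\leq Cr^{\eps/2}$, where $C$ depends only on $K,L,\eps$ and $\theta$.
\end{lemma}

\begin{proof}
Put $g=\lceil r^{-\eps/2}\rceil$. For $|i-j|<g$ use $\cov(U_i,U_j)\leq L\,\E U_i$. This gives $\var S\leq2gL\,\E S+r^{-3K}\theta_g$, and the last term is bounded uniformly in $r$. Chebyshev's inequality concludes.
\end{proof}

Let $Z=(Z_i)_{i\geq0}$ be a sequence of $X$-valued random variables, not necessarily stationary. Its \emph{occupation measure} is $\Lambda_n=\sum_{i<n}\P(Z_i\in\cdot\,)$. We say that $Z$ satisfies (M) if there are $L\geq2$, $\xi\geq0$ and a rapidly decreasing $\theta$ with the following property. For all small $r$ and every nonempty finite $F\subset X$, some Borel function $f$ satisfies $\one_{B(F,r)}\leq f\leq L\one_{B(F,Lr)}$ almost surely at every $Z_i$, and
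\[
\cov(f(Z_i),f(Z_j))\leq(j\,\#F/r)^\xi\,\theta_{j-i}\qquad\text{for }i<j.
\]
The orbit $Z_i=T^ix$ of a rapidly mixing system satisfies (M), with $\Lambda_n=n\mu$.

Under (M), Lemma~\ref{lem-cheb} applied to $U_i=f(Z_i)$ gives a hitting estimate. For all $K,\eps>0$ and small $r$, if $n\leq r^{-K}$, $\#F\leq r^{-K}$ and $\Lambda_n(B(F,r))\geq r^{-\eps}$, then
\begin{equation}\label{hit}
\P\big(Z_i\notin B(F,Lr)\text{ for all }i<n\big)\leq Cr^{\eps/2}.
\end{equation}

\subsection{From one orbit to $k$ orbits}
The following proposition is the central step. It involves no dynamics and no geometry. The sets $O_l$ will be orbit segments.

\begin{proposition}\label{prop-sieve}
Let $K\geq1$ and $0<\eps\leq1$, and let $r$ be small enough in terms of $k$, $K$ and $\eps$. Let $O_1,\dots,O_k$ be independent random finite subsets of $X$, let $\lambda_1,\dots,\lambda_k$ be Borel measures of mass at most $r^{-K}$, and let $\rho,p>0$. Assume that:
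\begin{enumerate}
\item[(i)] $\P(O_l\cap B(F,\rho)=\emptyset)\leq p$ whenever $\#F\leq r^{-3K}$ and $\lambda_l(B(F,r))\geq r^\eps$;
\item[(ii)] some countable family $\mathcal Q$ of disjoint Borel sets of diameter less than $r$ satisfies
\[
\sum_{Q\in\mathcal Q}\prod_{l=1}^k\min\{1,\lambda_l(Q)\}\geq r^{\eps/2}.
\]
\end{enumerate}
Then, with probability at least $1-2kp$, some ball of radius $\rho$ meets every $O_l$.
\end{proposition}

\begin{proof}
\emph{Step 1: cells of comparable mass.} Write $u_l(Q)=\min\{1,\lambda_l(Q)\}$. For each $l$, pick $l'\neq l$. The cells with $u_l(Q)<r^{2K}$ contribute at most $r^{2K}\lambda_{l'}(X)\leq r$ to the sum in (ii). Discard these cells for every $l$. At most $r^{-3K}$ cells remain, and they contribute at least $r^{\eps/2}/2$.

Sort the remaining cells according to the numbers $v_l\in\{1,\frac12,\frac14,\dots\}$ with $v_l\leq u_l(Q)<2v_l$. There are at most $(2+2K\log_2(1/r))^k$ classes. For small $r$, one class $\F_0$ therefore satisfies
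\begin{equation}\label{class}
\#\F_0\prod_{l=1}^kv_l\geq r^{2\eps/3}\qquad\text{and}\qquad\lambda_l(Q)\geq v_l\quad\text{for all }Q\in\F_0\text{ and all }l.
\end{equation}

\emph{Step 2: groups of cells.} Pick $y_Q\in Q$ for each $Q\in\F_0$, and say that $O_l$ \emph{reaches} $Q$ if it meets $B(y_Q,\rho)$. Put $b_l=\lceil r^\eps/v_l\rceil$. Any $b_l$ cells of $\F_0$ have total $\lambda_l$-mass at least $r^\eps$, and $Q\subset B(y_Q,r)$. So by (i), the probability that $O_l$ reaches none of $b_l$ given cells is at most $p$.

If all the $b_l$ equal $1$, apply this to a single cell and the proof is complete. Otherwise $b_l\leq2r^\eps/v_l$ for at least one $l$, while $b_l\leq1/v_l$ for every $l$. By \eqref{class}, for small $r$,
\begin{equation}\label{room}
\prod_{l=1}^k4b_l\leq2\cdot4^kr^{\eps/3}\,\#\F_0\leq\#\F_0 .
\end{equation}

\emph{Step 3: one orbit at a time.} Let $\F_l$ be the set of cells of $\F_{l-1}$ reached by $O_l$. The family $\F_{l-1}$ takes finitely many values and is independent of $O_l$. Condition on a value with $\#\F_{l-1}\geq b_l$, and form in it
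\[
G=\lfloor\#\F_{l-1}/b_l\rfloor\geq\#\F_{l-1}/(2b_l)
\]
disjoint groups of $b_l$ cells. The expected number of groups containing no reached cell is at most $pG$. By Markov's inequality, with conditional probability at least $1-2p$ half of the groups or more contain a reached cell, and then $\#\F_l\geq\#\F_{l-1}/(4b_l)$.

Starting from \eqref{room}, we obtain by induction that $\#\F_l\geq\prod_{j>l}4b_j$ with probability at least $1-2lp$. In particular, $\F_k$ is nonempty with probability at least $1-2kp$. For $Q\in\F_k$, the ball $B(y_Q,\rho)$ meets every $O_l$.
\end{proof}

When the orbits have the same law, a Vitali selection provides the cells in any space.

\begin{lemma}\label{lem-cells}
For every finite Borel measure $\Lambda$ and $r>0$, there is a countable family $\mathcal Q$ of disjoint Borel sets of diameter at most $4r$ with $\sum_{Q\in\mathcal Q}\Lambda(Q)^k\geq2^{1-k}I_k(\Lambda,r)$.
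\end{lemma}

\begin{proof}
Let $w(x)=\Lambda(B(x,r))$ and $X_1=X$. As long as $w$ does not vanish identically on $X_j$, choose $y_j\in X_j$ with $w(y_j)\geq\frac12\sup_{X_j}w$, and put
\[
G_j=B(y_j,r),\qquad A_j=X_j\cap B(y_j,2r),\qquad X_{j+1}=X_j\setminus A_j .
\]
The $A_j$ are disjoint, and so are the $G_j$. If the process does not stop, then $w(y_j)=\Lambda(G_j)\to0$. In either case $w=0$ outside $\bigcup_jA_j$, while $w\leq2\Lambda(G_j)$ on $A_j$. By H\"older's inequality,
\[
I_k(\Lambda,r)\leq2^{k-1}\sum_j\Lambda(G_j)^{k-1}\Lambda(A_j)\leq2^{k-1}\max\Big\{\sum_j\Lambda(G_j)^k,\ \sum_j\Lambda(A_j)^k\Big\}.
\]
So one of the two families works.
\end{proof}

\begin{proposition}\label{prop-equal}
Let $m_n$ be the shortest distance between the first $n$ terms of $k$ independent copies of $Z$.
\begin{enumerate}
\item[(a)] We always have $\P(m_n<r)\leq I_k(\Lambda_n,r)$.
\item[(b)] Suppose that $Z$ satisfies (M), and let $K\geq1$ and $0<\eps\leq1$. For small $r$, if $n\leq r^{-K}$ and $I_k(\Lambda_n,r)\geq r^{-\eps}$, then $\P(m_n>10Lr)\leq Cr^{\eps/(6k)}$.
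\end{enumerate}
\end{proposition}

\begin{proof}
If $m_n<r$, then some point of the first sequence is within $r$ of a point of each of the others. Summing over the $k$ times gives (a).

For (b), put $s=5r$, $\eta=\eps/(3k)$ and $\lambda_l=s^{2\eta}\Lambda_n$. We apply Proposition~\ref{prop-sieve} with $(s,\eta,K+1)$ in place of $(r,\eps,K)$. Hypothesis (i) holds by \eqref{hit}, with $\rho=Ls$ and $p=Cs^{\eta/2}$. The family of Lemma~\ref{lem-cells} satisfies $\sum_Q\lambda_1(Q)^k\geq2^{1-k}s^{2\eps/3}r^{-\eps}\geq1$. Either some cell has $\lambda_1(Q)\geq1$, or no truncation occurs in (ii). In both cases the sum in (ii) is at least $1$. The conclusion of the proposition gives $m_n\leq2\rho=10Lr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Set $\delta(r)=\log I_k(\mu,r)/(k\log r)$. Since $I_k(\mu,r)$ is monotone in $r$, the lower and upper limits of $\delta$ along dyadic scales are $\frac{k-1}k\underline D_k(\mu)$ and $\frac{k-1}k\overline D_k(\mu)$. For $n=\lceil r^{-t}\rceil$ we have $I_k(\Lambda_n,r)=n^kr^{k\delta(r)}$. This is at most $2^kr^{k\eps}$ if $\delta(r)\geq t+\eps$, and at least $r^{-\eps}$ if $\delta(r)\leq t-\eps$. The bounds of Proposition~\ref{prop-equal} are then summable over dyadic $r$. The Borel--Cantelli lemma gives the hypotheses of Lemma~\ref{lem-scales}.
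\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-poly}(i)]
We may assume $\overline D_k(\mu)<\infty$. Take $u>\frac{k-1}k\overline D_k(\mu)$, a small $\eps>0$, and $t>t_0=(2+(\beta+1)(u+\eps))/\beta$. For dyadic $r$ put $s=5r$, $n=\lceil r^{-t}\rceil$ and $\lambda_l=s^{-u}\mu$. For small $r$, Lemma~\ref{lem-cells} gives $\sum_Q\lambda_1(Q)^k\geq1$. As before, hypothesis (ii) of Proposition~\ref{prop-sieve} holds at scale $s$.

Suppose that $\lambda_l(B(F,s))\geq s^\eps$, and let $f$ be the function \eqref{bump} at scale $s$. Then $w=\int f\,d\mu\geq s^{u+\eps}$. With $S=\sum_{i<n}f\circ T^i$ and $g=\lceil(ws^2)^{-1/\beta}\rceil$, we have
\[
\var S\leq2n\Big((g+1)w+Cs^{-2}\sum_{j>g}j^{-\beta}\Big)\leq Cngw .
\]
Thus $\mu(S=0)\leq Cg/(nw)\leq Cs^{t-t_0}$, which is hypothesis (i) with $\rho=2s$. By Proposition~\ref{prop-sieve} and the Borel--Cantelli lemma, almost surely $m_n\leq20r$ for all small dyadic $r$. So the lower limit is at least $1/t$. Let $t$ decrease to $t_0$, then let $\eps$ and $u$ decrease to their limiting values.
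\end{proof}

\subsection{Distinct systems}
Let $a_*=\min_la_l$. If $\Phi(r,t+\eta)<1$, then each term of this sum has a factor less than $1$. Passing from $t+\eta$ to $t$ multiplies that factor by at most $r^{a_*\eta}$ and does not increase the others. Hence, for $\eta>0$,
\begin{equation}\label{drop}
\Phi(r,t+\eta)<1\quad\Longrightarrow\quad\Phi(r,t)\leq r^{a_*\eta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-distinct}]
We check the hypotheses of Lemma~\ref{lem-scales} for $\delta(r)=\Delta(r)$. Let $n=\lceil r^{-t}\rceil$ and $n_l=\lceil n^{a_l}\rceil$, so that $r^{-ta_l}\leq n_l\leq Cr^{-ta_l}$.

Suppose that $\Delta(r)\geq t+\eps$. If $m_n^a<r$, then all $k$ orbits visit $B(y,2r)$ for some $y\in Y_r$. By independence and \eqref{drop} with $\eta=\eps/2$, this has probability at most
\[
\sum_{y\in Y_r}\prod_{l=1}^k\min\{1,n_l\mu_l(B(y,2r))\}\leq C\Phi(r,t)\leq Cr^{a_*\eps/2}.
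\]

Suppose now that $\Delta(r)\leq t-\eps$, so that $\Phi(r,t-\eps/2)\geq1$. By \eqref{packing}, each ball $B(y,2r)$ with $y\in Y_r$ meets at most $N-1$ others. Greedy colouring splits these countably many balls into $N$ families of disjoint balls. One family $\mathcal Q$ contributes at least $1/N$ to $\Phi(r,t-\eps/2)$.

Put $s=5r$, $\eta=\min\{1,a_*\eps/4\}$ and $\lambda_l=r^{-(t-\eps/2)a_l}\mu_l$. Hypothesis (ii) of Proposition~\ref{prop-sieve} holds with $(s,\eta)$ in place of $(r,\eps)$. The occupation measure of the $l$-th orbit is $n_l\mu_l\geq s^{-2\eta}\lambda_l$. So \eqref{hit} gives (i) with $p=Cs^{\eta/2}$ and $\rho=Ls$, where $L$ is the largest of the constants of the $k$ systems. Therefore $m_n^a\leq10Lr$ outside an event of probability at most $Cr^{\eta/2}$.

Both bounds are summable over dyadic $r$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-var}]
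We show that $\underline\Delta=\overline\Delta=\Delta$. Note that $\tau(0)\leq0$, and that $\Delta\geq0$ because $\Sigma_r(1,\dots,1)\leq N$.

If $0\leq t<\Delta$, choose $q\in[0,1]^k$ with $\tau(q)>t\,a\cdot q$. Since $\min\{1,x\}\leq x^{q_l}$, we get $\Phi(r,t)\leq r^{-t\,a\cdot q}\Sigma_r(q)\to0$. Hence $\underline\Delta\geq\Delta$.

For $t>\Delta$ we use the tilting argument of the G\"artner--Ellis theorem. Let $q$ maximize $\tau(q)-t\,a\cdot q$ on $[0,1]^k$. The maximum is at most $0$. Put $\gamma=\nabla\tau(q)$. By maximality, $\gamma_l-ta_l$ is nonpositive if $q_l=0$, zero if $0<q_l<1$, and nonnegative if $q_l=1$.

Fix $\eta>0$, and let $e_l$ be the $l$-th basis vector. For $h>0$, the terms of $\Sigma_r(q)$ in which $\mu_l(B(y,2r))$ lies outside $[r^{\gamma_l+\eta},r^{\gamma_l-\eta}]$ add up to at most
\[
r^{-h(\gamma_l-\eta)}\Sigma_r(q+he_l)+r^{h(\gamma_l+\eta)}\Sigma_r(q-he_l).
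\]
For small fixed $h$, differentiability shows that this is $o(\Sigma_r(q))$ as $r\to0$. Remove these terms for every $l$. For each remaining $y$, the number $x_l=r^{-ta_l}\mu_l(B(y,2r))$ is at least $r^\eta$ if $q_l<1$, and at most $r^{-\eta}$ if $q_l>0$. In all cases $\min\{1,x_l\}\geq r^\eta x_l^{q_l}$. Thus, for small $r$,
\[
\Phi(r,t)\geq\tfrac12\,r^{k\eta-t\,a\cdot q}\,\Sigma_r(q)\geq r^{(k+1)\eta}.
\]
As $\eta$ is arbitrary, \eqref{drop} shows that for each $t'>t$ we have $\Phi(r,t')\geq1$ for small $r$. Hence $\overline\Delta\leq\Delta$.
\end{proof}

\subsection{Random dynamical systems}

\begin{proof}[Proof of Theorem~\ref{th-quenched}]
\emph{Step 1: a fixed environment.} Since $\Gamma\in L^b$, the Borel--Cantelli lemma gives $\Gamma(\vartheta^i\omega)\leq C(\omega)(i+1)^{2/b}$ almost surely. By (Q1) and \eqref{bump}, for almost every $\omega$ the sequence $Z_i=T_\omega^ix$ on $(X,\mu_\omega)$ satisfies (M) with $L=2$. Its occupation measure is $\Lambda_n^\omega=\sum_{i<n}\mu_{\vartheta^i\omega}$. In view of Proposition~\ref{prop-equal}, it remains to estimate $I_k(\Lambda_n^\omega,r)$.

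Compactness and tightness give $\#Y_r\leq r^{-K_0}$ for some $K_0$ and all small $r$. For $y\in Y_r$ choose $f_y$ with $\one_{B(y,2r)}\leq f_y\leq\one_{B(y,3r)}$ and $\|f_y\|_\Lip\leq2/r$. By \eqref{packing}, $\sum_yf_y\leq N$. Every finite measure $\Lambda$ satisfies
\begin{equation}\label{compare}
I_k(\Lambda,r)\leq\sum_y\Lambda(f_y)^k\leq N\,I_k(\Lambda,6r).
\end{equation}
Indeed, $\Lambda(B(x,r))\leq\Lambda(f_y)$ for $x\in B(y,r)$, and $\Lambda(f_y)\leq\Lambda(B(x,6r))$ whenever $f_y(x)>0$.

Let $\phi_y(\omega)=\mu_\omega(f_y)\in[0,1]$. By (Q2), $\|\phi_y\|_\Lip\leq C/r$. With $\E$ denoting integration over $\omega$, define
\[
J_1=\Big(\sum_y(\E\phi_y)^k\Big)^{1/k},\qquad J_2=\sum_y\E(\phi_y^k),\qquad\delta(r)=\frac{\log\max\{J_1,J_2\}}{\log r}.
\]
By \eqref{compare}, $J(r)\leq\max\{J_1,J_2\}\leq NJ(6r)$. As $J$ is monotone, the lower and upper limits of $\delta$ along dyadic scales are $\underline\Delta^{\rm qu}$ and $\overline\Delta^{\rm qu}$. We check the hypotheses of Lemma~\ref{lem-scales} for the measure $d\mu_\omega^k\,d\P(\omega)$. Let $n=\lceil r^{-t}\rceil$ and
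\[
W_y(\omega)=\Lambda_n^\omega(f_y)=\sum_{i<n}\phi_y(\vartheta^i\omega).
\]

\emph{Step 2: the case $\delta(r)\geq t+\eps$.} Here $nJ_1$ and $nJ_2$ are at most $2r^\eps$. We prove a moment bound of Rosenthal type. Put $g=\lceil r^{-\eps/(2k)}\rceil$, and split $W_y$ into $g$ sums according to the residue of $i$ modulo $g$. Let $W$ be one of these sums. Expand $W^k$, and group the terms by the partition $\pi$ of $\{1,\dots,k\}$ that records which times are equal. Distinct times differ by at least $g$, so (Q3) gives
\[
\E(W^k)\leq\sum_\pi\prod_{A\in\pi}n\,\E(\phi_y^{\#A})+Cn^kr^{-k}\theta_g .
\]
Write $u=n\E\phi_y$ and $v=n\E(\phi_y^k)$. For $1\leq j\leq k$, H\"older's inequality gives $n\E(\phi_y^j)\leq u^{(k-j)/(k-1)}v^{(j-1)/(k-1)}$. If $\pi$ has $p$ blocks, its term is therefore at most
\[
(u^k)^{\frac{p-1}{k-1}}\,v^{\frac{k-p}{k-1}}\leq u^k+v .
\]
This is why only the two extreme patterns matter. Using Minkowski's inequality over the residues and summing over $y$, we obtain
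\[
\E\sum_yW_y^k\leq Cg^k\left((nJ_1)^k+nJ_2+n^kr^{-K_0-k}\theta_g\right)\leq Cr^{\eps/2}.
\]
By \eqref{compare} and Proposition~\ref{prop-equal}(a), the event $m_n^\omega<r$ has probability at most $Cr^{\eps/2}$. This is summable, which gives hypothesis (a).

\emph{Step 3: the case $\delta(r)\leq t-\eps$.} Define
\[
\phi=\sum_y\Big(\frac{\E\phi_y}{J_1}\Big)^{k-1}\phi_y\quad\text{if }J_1\geq J_2,
\qquad\qquad
\phi=\sum_y\phi_y^k\quad\text{otherwise},
\]
and let $S=\sum_{i<n}\phi\circ\vartheta^i$. In both cases $0\leq\phi\leq N$, $\|\phi\|_\Lip\leq Cr^{-K_0-k}$ and $\E S=n\max\{J_1,J_2\}\geq r^{-\eps}$. In the first case H\"older's inequality gives $\sum_yW_y^k\geq S^k$. In the second case $\sum_yW_y^k\geq S$, since $W_y^k\geq\sum_{i<n}\phi_y^k\circ\vartheta^i$.

By Lemma~\ref{lem-cheb} and (Q3) with $p=2$, we have $S\geq r^{-\eps}/2$ outside a set of $\P$-measure at most $Cr^{\eps/2}$. The Borel--Cantelli lemma and \eqref{compare} show that, for almost every $\omega$ and all small dyadic $r$ with $\delta(r)\leq t-\eps$,
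\[
I_k(\Lambda_n^\omega,6r)\geq\frac{r^{-\eps}}{2N}\geq(6r)^{-\eps/2}.
\]
Fix such an $\omega$. Proposition~\ref{prop-equal}(b) at radius $6r$ gives $\mu_\omega^k(m_n^\omega>120r)\leq C(\omega)r^{\eps/(12k)}$ for these $r$. A last application of the Borel--Cantelli lemma gives hypothesis (b), and Lemma~\ref{lem-scales} yields the lower and upper limits.

Finally, if $D_k(\nu)$ and $D_k^{\rm qu}$ exist, then $\log J(r)/\log r$ converges to the smaller of $\frac{k-1}kD_k(\nu)$ and $(k-1)D_k^{\rm qu}$. This gives the stated formula.
\end{proof}

\end{document}
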